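\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
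\newtheorem{example}[theorem]{\sc Example}

\title{On higher tempered solutions of holonomic $\mathcal D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using wild harmonic bundles, we prove that for every holonomic module $M$ over the Weyl algebra the total dimension of the groups $\Ext^k(M,\Sch'(\RR^n))$ is at most the square of the Bernstein multiplicity of $M$. The bound does not depend on $n$ and needs no regularity or ellipticity. It extends to all degrees the estimate of Bernstein and Aizenbud--Gourevitch--Minchenko for $k=0$. Their linear bound fails in every degree $0<k<n$, and for $n\geq2$ ours is optimal up to a factor of four. The proof is a Morse inequality which counts the real points of a non-homogeneous spectral variety.
\end{abstract}

\section{Introduction}

A holonomic system of linear differential equations with polynomial coefficients has only finitely many independent solutions in tempered distributions. In applications, notably to multiplicities in representation theory, the system depends on parameters, and one needs a bound in terms of an algebraic invariant which is easy to control. Such a bound is known for the solutions themselves. The higher cohomology groups of the solution complex, which are the obstructions to solving inhomogeneous equations, are also finite-dimensional. Their dimensions, however, depend on the Stokes phenomenon along the real points of the singular locus and at infinity, and they are much less understood.

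\medskip
In this paper we bound all these dimensions for arbitrary holonomic modules over the Weyl algebra, and we determine their order of growth. It turns out to be quadratic in the multiplicity, whereas in degree zero it is linear.

\medskip
To state the results, let $A=\CC[x_1,\dots,x_n]\br{\partial_1,\dots,\partial_n}$ and let $M$ be a holonomic left $A$-module. Its Bernstein multiplicity $e(M)$ is defined by
\begin{equation}
\dim M_j=e(M)\,\frac{j^n}{n!}+O(j^{n-1}),
\end{equation}
where $(M_j)$ is a good filtration for the filtration of $A$ in which all $x_i$ and $\partial_i$ have degree one. Let $\Sch=\Sch(\RR^n)$ be the Schwartz space and $\Sch'$ the space of tempered distributions. Following an argument of Bernstein, Aizenbud, Gourevitch and Minchenko \cite[\S 3]{AGM16} proved that
\begin{equation}\label{eq-agm}
\dim\Hom_A(M,\Sch')\leq e(M).
\end{equation}
They deduced that solution spaces have bounded dimension in algebraic families, and applied this to spherical pairs. Our main result treats the whole solution complex.

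\begin{theorem}\label{thm-main}
For every $n\geq1$ and every holonomic $A$-module $M$ we have
\begin{equation}
\sum_{k}\dim\Ext^k_A(M,\Sch')\leq e(M)^2,\qquad
\sum_{k}\dim\Ext^k_A(M,\Sch)\leq e(M)^2.
\end{equation}
\end{theorem}

The square is needed in each intermediate degree.

\begin{theorem}\label{thm-sharp}
For all $0<k<n$ and $d\geq1$ there exists a holonomic $A$-module $M$ with $e(M)\leq 2d-1$ and $\dim\Ext^k_A(M,\Sch')=d^2$.
\end{theorem}

Thus for $n\geq2$ the largest total dimension among modules of multiplicity at most $e$ lies between $e^2/4$ and $e^2$. We do not determine the best constant. Theorem \ref{thm-main} has the following consequences.

\begin{corollary}\label{cor-main}
Let $\mathcal F$ be $\Sch$ or $\Sch'$.
\begin{enumerate}
\item[\rm (i)] Let $P_1,\dots,P_n\in A$ be commuting operators of total degrees $d_1,\dots,d_n\geq1$. Assume that the common zero set in $\CC^{2n}$ of their top degree symbols has dimension $n$. Then the cohomology of the Koszul complex of $P_1,\dots,P_n$ on $\mathcal F$ has total dimension at most $(d_1\cdots d_n)^2$.
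\item[\rm (ii)] Let $T$ be an affine variety and $\mathcal M$ a finitely generated $A\otimes\CC[T]$-module. Then $\sum_k\dim\Ext^k_A(\mathcal M_\lambda,\mathcal F)$ is bounded on the set of $\lambda\in T$ for which the fiber $\mathcal M_\lambda$ is holonomic.
\end{enumerate}
\end{corollary}

The finiteness of the dimensions in Theorem \ref{thm-main} follows from Morando \cite{Mor10}, and also from the irregular Riemann--Hilbert correspondence of D'Agnolo and Kashiwara \cite{DK16}. These arguments are qualitative. To our knowledge, for $0<k<n$ neither a bound in terms of $e(M)$ nor boundedness in algebraic families was known for general holonomic modules. Boundedness has been studied for the algebraic de Rham cohomology of irregular connections, for instance by Hu and Teyssier \cite{HT}. That is a different problem, in which no real locus appears.

Our proof starts from the observation behind \eqref{eq-agm}: after a real symplectic change of variables, $M$ is a vector bundle of rank $e(M)$. Its tempered cohomology is computed by sublevel sets of the exponential factors, so it does not change when these factors are multiplied by $t>0$ and the Stokes data are kept fixed. Mochizuki \cite{Moc11} constructed this deformation and, in the simple case, pluriharmonic metrics on the deformed bundles. The main step is an estimate for these metrics which is uniform in $t$ (Theorem \ref{thm-unif}). As $t\to\infty$ they then produce an algebraic cycle $\Lambda\subset T^*\CC^n$ of degree $e(M)$. Like the irregular characteristic cycles in \cite{KT25}, it is the graph of a multi-valued one-form and need not be homogeneous. Witten's method \cite{Wit82,HS85} bounds the cohomology by the number of points of $\Lambda$ on a real form of $T^*\CC^n$. These points lie on both $\Lambda$ and its conjugate, and B\'ezout's theorem gives the square. For related local analysis of harmonic bundles with large Higgs field on curves, see \cite{KNPS15,Moc16,SS25}.

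\medskip
Section \ref{sec-pre} collects the results that we quote. In Section \ref{sec-dR} we represent tempered cohomology classes by forms adapted to the exponential factors. Section \ref{sec-unif} contains the uniform estimate, and Section \ref{sec-Morse} the Morse inequality. The statements above are proved in Section \ref{sec-main}. A local step of Section \ref{sec-Morse} is carried out in the appendix.

\section{Preliminary Notions and Results}\label{sec-pre}

For $x\in\CC^n$ we set $\br x=(1+|x|^2)^{1/2}$ and $L(x)=\log(3+|x|)$. We write $B(R)\subset\CC^n$ for the closed ball of radius $R$ about $0$, and $B_\RR(R)=B(R)\cap\RR^n$. Subanalytic means globally subanalytic. We use freely Hardt's triviality theorem and the Puiseux expansion at infinity of subanalytic functions of one variable (see \cite{DM96}). The letter $C$ denotes constants which do not depend on $x$ or on the parameter $t$.

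\subsection{Connections on affine space}

By a connection we mean a free $\CC[x]$-module $V$ of finite rank $r$ with an integrable connection. Let $W$ be the $r$-dimensional space of its flat holomorphic sections on $\CC^n$. We fix a basis of $V$ and use it to define the norm $\|v(x)\|$ of a section. The determinant of a basis of $W$ is $e^{\tau}$ for a polynomial $\tau$.

We say that $V$ has \emph{order at most two} if $\log\|v(x)\|\leq C_v\br x^2$ for all $v\in W$. In this case $\deg\tau\leq2$. Hence the dual $V^\vee$ has order at most two by Cramer's rule, and so do all subquotients of $V$. We denote by $H^k(V;\Sch')$ and $H^k(V;\Sch)$ the cohomology groups of the de Rham complexes of $V\otimes_{\CC[x]}\Sch'$ and $V\otimes_{\CC[x]}\Sch$, placed in degrees $0,\dots,n$.

\begin{lemma}[{cf. \cite[\S 3.2]{AGM16}}]\label{lem-Bern}
For every holonomic module $M$ there exists a connection $V$ of rank $e(M)$ and order at most two such that $\Ext^k_A(M,\mathcal F)\simeq H^k(V;\mathcal F)$ for $\mathcal F=\Sch,\Sch'$ and all $k$.
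\end{lemma}

\begin{proof}
The group $\mathrm{Sp}(2n,\RR)$ acts on $A$ by linear substitutions in $(x,-\sqrt{-1}\partial)$. This action is implemented on $\Sch$ and $\Sch'$ by the metaplectic representation, so we may twist $M$ by any element of the group. The support of $\operatorname{gr}M$ is a cone of dimension $n$ in $\CC^{2n}$. The group $\mathrm{Sp}(2n,\CC)$ is transitive on $\PP^{2n-1}$ and its real points are Zariski dense. We may therefore assume that this cone meets $\{x=0\}$ only at the origin.

Then $\operatorname{gr}M$ is finite over $\CC[x]$. Hence $M$ is finite over $\CC[x]$, and so it is projective and free. Its rank is $e(M)$ by the Hilbert function. For $V=M^\vee$ the Spencer resolution gives the asserted isomorphisms, and $W=\Hom_A(M,\SO(\CC^n))$. Lift homogeneous generators of $\operatorname{gr}M$, of degrees $d_i$, to $m_i\in M$. Then $\partial_jm_i=\sum_l a_{ijl}m_l$ with $\deg a_{ijl}\leq d_i+1-d_l$. For $v\in W$ the vector $y=(\br x^{-d_i}v(m_i))_i$ thus satisfies $|dy|\leq C\br x|y|$. This gives the bound on the order.
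\end{proof}

\subsection{Exponential factors}\label{subsec-exp}

Let $V$ be a connection of order at most two. By Kedlaya \cite[Theorem 8.1.3]{Ked11} and Mochizuki \cite[Theorem 16.2.1]{Moc11}, there is a smooth projective variety $X$ with a morphism $X\to\PP^n$, which is an isomorphism over $\CC^n$, such that $D=X\setminus\CC^n$ is a simple normal crossing divisor along which $V$ has a good formal structure. We call a complex line through $0$ \emph{generic} if $X\to\PP^n$ is an isomorphism near its point at infinity.

Let $\widetilde X$ be the real oriented blow-up of $X$ along $D$. The sectorial decomposition theorem (\cite[Chapter 3]{Moc11}, \cite[Chapter 12]{Sab13}) provides a finite open covering $\{\Omega_\alpha\}$ of $\widetilde X$ and the following data. For each $\alpha$ there are a basis $v^\alpha_1,\dots,v^\alpha_r$ of $W$ and holomorphic functions $\varphi^\alpha_1,\dots,\varphi^\alpha_r$ on $U_\alpha=\Omega_\alpha\cap\CC^n$ such that the matrix
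\begin{equation}\label{eq-Y}
Y_\alpha=\bigl(e^{-\varphi^\alpha_1}v^\alpha_1,\dots,e^{-\varphi^\alpha_r}v^\alpha_r\bigr)
\end{equation}
and its inverse have polynomial growth on $U_\alpha$, together with all their derivatives. One of the $U_\alpha$ is a ball, on which $\varphi_j^\alpha=0$. The others are small sectors, on which the $\varphi^\alpha_j$ are branches of functions meromorphic on a ramified chart. In particular $U_\alpha$ and $\Re\varphi^\alpha_j$ are subanalytic. Since $V$ and $V^\vee$ have order at most two, we have
\begin{equation}\label{eq-phi}
|\Re\varphi^\alpha_j|\leq C\br x^2,\qquad
\Bigl|\sum_j\Re\varphi^\alpha_j-\Re\tau\Bigr|\leq CL.
\end{equation}

\begin{lemma}\label{lem-overlap}
There exists $C_0\geq0$ with the following property. If $v_i^\alpha$ occurs in the expansion of $v^\beta_j$ in the basis $v^\alpha$, then $\Re\varphi^\alpha_i\leq\Re\varphi^\beta_j+C_0$ on $U_\alpha\cap U_\beta$.
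\end{lemma}

\begin{proof}
The function $\exp(\varphi^\alpha_i-\varphi^\beta_j)$ is a constant multiple of an entry of $Y_\alpha^{-1}Y_\beta$. So the supremum of $\Re(\varphi^\alpha_i-\varphi^\beta_j)$ over $U_\alpha\cap U_\beta\cap B(R)$ is at most $C\log R$ for large $R$. Being subanalytic in $R$, it is bounded above.
\end{proof}

\subsection{Pluriharmonic metrics}

The Hermitian metrics on $W$ form a symmetric space of non-positive curvature. Its distance $\dist(h,h')$ is the Euclidean norm of the vector of logarithms of the singular values of $\mathrm{id}:(W,h)\to(W,h')$. For a smooth family $h$ of metrics with matrix $H$ we set $\Phi(h)=\frac12H^{-1}dH$. This one-form is self-adjoint, and $d|v|_h^2=2h(\Phi v,v)$ for $v\in W$.

A family on $\CC^n$ is pluriharmonic if it is a harmonic map on every complex line. In that case we write $H^{-1}\partial H=\sum_i\theta_idx_i$ and $\theta(\zeta)=\sum_i\zeta_i\theta_i$. Up to a constant factor this is the Higgs field. We use the following standard facts (see \cite{Sim90,Moc11,Che80}).

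\begin{enumerate}
\item[(H1)] Duals, tensor products and exterior powers of pluriharmonic metrics are pluriharmonic. The logarithm of the norm of a non-zero flat section is plurisubharmonic.
\item[(H2)] The $\theta_i$ commute, and $\det(T-\theta(\zeta))$ is holomorphic in $x$.
\item[(H3)] (Cheng's estimate.) If $h$ maps a ball of radius $R$ into a ball of radius $R'$, then $|\Phi|_h\leq CR'/R$ at its center. Locally uniformly Lipschitz harmonic maps with a fixed value at one point have a subsequence converging in $C^\infty_{\rm loc}$.
\item[(H4)] (Bochner's formula.) On a complex line of direction $\zeta$ the energy density of $h$ is subharmonic. If it is constant, then $h$ is totally geodesic on this line and $\theta(\zeta)$ is normal.
\end{enumerate}

We need Mochizuki's existence theorem in the following form.

\begin{theorem}[Mochizuki \cite{Moc11}]\label{thm-Moc}
Assume that $V$ is simple. Then for every $t\geq1$ there exists a pluriharmonic family $h_t$ of metrics on $W$ over $\CC^n$ such that
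\begin{equation}\label{eq-Moc}
\log|v^\alpha_j|_{h_t}\leq t\Re\varphi^\alpha_j+C_tL\qquad\text{on }U_\alpha.
\end{equation}
If $\ell$ is a generic line and $\delta>0$, then on $U_\alpha\cap\ell$ the term $C_tL$ can be replaced by $\delta L+C_{t,\ell,\delta}$.
\end{theorem}

To obtain this form, multiply the irregular values of $V$ by $t$ and keep the Stokes filtrations. This gives a good meromorphic flat bundle $V^{(t)}$ on $(X,D)$ with the same flat sections (\cite[Chapter 4]{Moc11}; see also \cite[Chapter 12]{Sab13}). In it the sections $e^{-t\varphi^\alpha_j}v^\alpha_j$ have moderate growth. The construction is functorial and invertible, so $V^{(t)}$ is simple. By \cite[Theorem 16.1.1]{Moc11}, a simple good meromorphic flat bundle on a projective manifold has a pluriharmonic metric adapted to its Deligne--Malgrange filtration. Meromorphic sections then have moderate norms, which gives \eqref{eq-Moc}. The weights of this filtration cancel the real parts of the eigenvalues of the residues, which gives the last assertion. Note that the theorem says nothing about the dependence of the constants on $t$.

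\section{Tempered de Rham cohomology and sublevel sets}\label{sec-dR}

In this section we describe $H^k(V;\Sch')$ in terms of the data of Section \ref{subsec-exp}. For $a\in\RR$ let $F_a$ be the subsheaf of the constant sheaf $W$ on $\CC^n$ whose stalk $F_{a,x}$ is spanned by all $v^\alpha_j$ with $x\in U_\alpha$ and $\Re\varphi^\alpha_j(x)<a$. It is $\RR$-constructible. By Lemma \ref{lem-overlap}, for $x\in U_\alpha$ we have
\begin{equation}\label{eq-F}
\Span\{v^\alpha_j\mid\Re\varphi^\alpha_j(x)<a\}\subset F_{a,x}\subset
\Span\{v^\alpha_j\mid\Re\varphi^\alpha_j(x)<a+C_0\}.
\end{equation}

\begin{proposition}\label{prop-dR}
We have $H^k(V;\Sch')\simeq\varinjlim_{a\to+\infty}H^k(\RR^n;F_a)$.
\end{proposition}

\begin{proof}
Let $\SO^{\rm t}$ be the complex of tempered holomorphic functions on the subanalytic site of $\PP^n$. Let $K$ be the de Rham complex of $V$ with coefficients in $\SO^{\rm t}$. We have $\RHom(\CC_{\RR^n},\SO^{\rm t})[n]\simeq\Sch'$ (see \cite{KS96,KS01}). Hence $H^k(V;\Sch')$ is the $k$-th cohomology of $\RHom(\CC_{\RR^n},K)[n]$. This depends only on the restriction of $K$ to the subanalytic open subsets of $\CC^n$.

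Over $U_\alpha$ the matrix $Y_\alpha$ splits $K$ into the tempered de Rham complexes of the operators $d-d\varphi^\alpha_j$. For a meromorphic function $\varphi$, consider the tempered de Rham complex of $d-d\varphi$ on subanalytic open sets disjoint from the polar divisor. It is concentrated in degree zero and equals $``\varinjlim_a"\,\CC_{\{\Re\varphi<a\}}e^\varphi$ (\cite[Proposition 6.2.2]{DK16}; see also \cite[Proposition 3.1]{KT25}). We apply this on the ramified charts. By \eqref{eq-F}, over $\CC^n$ the complex $K$ is the subsheaf $``\varinjlim_a"\,F_a$ of $W$. Therefore
\begin{equation}
H^k(V;\Sch')\simeq\varinjlim_aH^k(\RR^n;i^!F_a[n]),
\end{equation}
where $i:\RR^n\to\CC^n$ is the inclusion.

It remains to see that the natural morphisms $i^{-1}F_a\to i^!F_a[n]$ induce an isomorphism in the limit. By the Mayer--Vietoris sequence we may work over an open subset of some $U_\alpha\cap\RR^n$. By \eqref{eq-F} we may then replace $F_a$ by $\CC_{\{\Re\varphi<a\}}$. Now the cone of the morphism is supported on $\{\Re\varphi=a\}$. These closed sets are disjoint, so the transition maps between the cones vanish.
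\end{proof}

The next lemma is all that we shall use about tempered cohomology.

\begin{lemma}\label{lem-forms}
Let $p$ be an integer with $0\leq p\leq\dim H^k(V;\Sch')$. Then there exist $a\in\RR$, $\varepsilon>0$ and closed smooth $W$-valued $k$-forms $\omega_1,\dots,\omega_p$ on $\RR^n$ with the following properties.
\begin{enumerate}
\item[\rm (i)] The coefficients of $\omega_i(x)$ lie in $F_{a,x}$.
\item[\rm (ii)] For every large $R$ there are smooth $W^*$-valued $(n-k)$-forms $\eta_1,\dots,\eta_p$ supported in $B_\RR(R+1)$ such that $\int\omega_i\wedge\eta_j=\delta_{ij}$ and the coefficients of $d\eta_j(x)$ annihilate $F_{R^\varepsilon,x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop-dR}, for some $a$ there is a $p$-dimensional subspace $E\subset H^k(\RR^n;F_a)$ which injects into $H^k(\RR^n;F_b)$ for all $b\geq a$. The tensor product of $F_a$ with the smooth de Rham complex is a fine resolution of $F_a$. So a basis of $E$ is represented by closed forms $\omega_i$ satisfying (i).

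By Hardt's theorem, the ranks of the two maps
\begin{equation}
H^k(\RR^n;F_a)\to H^k(\RR^n;F_b),\qquad H^k(\RR^n;F_a)\to H^k(B_\RR(R);F_b)
\end{equation}
are subanalytic functions of $(b,R)$. By the same theorem, applied to $|x|$, they agree when $b$ is fixed and $R$ is large. Hence they agree on a set $\{b\geq b_0,\ R\geq b^N\}$, and there the two maps have the same kernel. Thus $E$ injects into $H^k(B_\RR(R);F_b)$ for $b=R^{1/N}$ and $R$ large. We take $\varepsilon=1/(2N)$.

Set $C_1=C_0+1$. By \eqref{eq-F}, $\RR^n$ is covered by open sets $O$ such that $F_{c,x}\subset F_{c+C_1,x'}$ for all $c$ and all $x,x'\in O$. Choose a smooth triangulation of $B_\RR(R)$ in which every closed simplex lies in such a set. For an open simplex $\sigma$ put $G_\sigma=\sum_{x\in\overline\sigma}F_{b-C_1,x}$. These spaces are the stalks of a sheaf $G$ with $F_{b-C_1}\subset G\subset F_b$. In particular $E$ injects into $H^k(B_\RR(R);G)$.

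For a sheaf constant on open simplices, integration over simplices is a quasi-isomorphism from the above resolution to the cochain complex $\bigoplus_\sigma G_\sigma$. (Both sides are exact in the sheaf, and for the constant sheaf on a closed simplex this is the Poincar\'e lemma.) By linear duality there are $W^*$-valued $k$-chains $z_j$ with $\int_{z_j}\omega_i=\delta_{ij}$ such that the coefficient of each $\sigma$ in $\partial z_j$ annihilates $G_\sigma$.

Regard $z_j$ as a current and convolve it with a mollifier of small support. We get a smooth form $\eta_j$ such that the coefficients of $d\eta_j(x)$ annihilate $F_{b-2C_1,x}\supset F_{R^\varepsilon,x}$. The matrix $(\int\omega_i\wedge\eta_j)$ is close to the identity, and a linear change of the $\eta_j$ completes the proof.
\end{proof}

\section{A uniform estimate for pluriharmonic metrics}\label{sec-unif}

In this section and the next, $V$ is simple and of order at most two, and $h_t$ is as in Theorem \ref{thm-Moc}. We fix a metric $h_*$ on $W$. Let $\lambda_{1,t}(x)\geq\dots\geq\lambda_{r,t}(x)$ be the logarithms of the singular values of $\mathrm{id}:(W,h_*)\to(W,h_t(x))$, and set
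\begin{equation}
s_{k,t}=\lambda_{1,t}+\dots+\lambda_{k,t}
=\max\{\log|u|_{h_t}\mid u\in{\textstyle\bigwedge^k}W,\ |u|_{h_*}=1\}.
\end{equation}
By (H1) these functions are plurisubharmonic and $s_{r,t}$ is pluriharmonic. By \eqref{eq-phi} and \eqref{eq-Moc} the function $s_{r,t}-t\Re\tau$ is bounded above by a multiple of $L$, so it is constant. We multiply $h_t$ by a constant so that
\begin{equation}\label{eq-norm}
s_{r,t}=t\Re\tau.
\end{equation}
Over $U_\alpha$ let $h^\alpha_t$ be the metric in which the $v^\alpha_j$ are orthogonal and have norms $e^{t\Re\varphi^\alpha_j}$.

\begin{theorem}\label{thm-unif}
We have $\dist(h_t,h^\alpha_t)\leq CtL^2$ on $U_\alpha$ for all $\alpha$ and $t\geq1$.
\end{theorem}

For $J\subset\{1,\dots,r\}$ put $v^\alpha_J=\bigwedge_{j\in J}v^\alpha_j$ and $\varphi^\alpha_J=\sum_{j\in J}\varphi^\alpha_j$. We shall estimate the continuous plurisubharmonic functions
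\begin{equation}
\psi^\alpha_{k,t}=\max_{|J|=k}\bigl(\log|v^\alpha_J|_{h_t}-t\Re\varphi^\alpha_J\bigr)\qquad\text{on }U_\alpha.
\end{equation}
Up to a bounded error, $\psi^\alpha_{k,t}$ is the logarithm of the norm of $\mathrm{id}:(\bigwedge^kW,h^\alpha_t)\to(\bigwedge^kW,h_t)$. Hence Lemma \ref{lem-overlap} and \eqref{eq-phi} give
\begin{equation}\label{eq-psi}
|\psi^\alpha_{k,t}-\psi^\beta_{k,t}|\leq Ct,\qquad|\psi^\alpha_{k,t}-s_{k,t}|\leq Ct\br x^2.
\end{equation}

\begin{lemma}\label{lem-line}
For each generic line $\ell$ there exists a positive integer $N$ such that, for all $\alpha$, $k$ and $t\geq1$,
\begin{equation}\label{eq-line}
\psi^\alpha_{k,t}\leq\max_{B(N)}s_{k,t}+NtL\qquad\text{on }U_\alpha\cap\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a coordinate on $\ell$ with $|z|=|x|$. We use the classical description of the Stokes structure of $V|_\ell$ at infinity. The circle of directions is covered by finitely many open arcs $I_i$, and the closures of their overlaps contain no Stokes direction. Over $I_i$ we have a splitting $W=\bigoplus_\varphi W_{i,\varphi}$ indexed by the branches of the exponential factors. On an overlap, the identification of the graded pieces $W_{i,\varphi}\simeq W_{i',\varphi}$ adds to a vector only components in spaces $W_{i,\varphi'}$ with $\Re\varphi'\leq\Re\varphi-|z|^\kappa$. Here $\kappa>0$ is fixed and $|z|$ is large.

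These identifications define a graded local system near $\infty$. It is a direct sum of direct images of local systems under cyclic coverings. Simpson's model metrics \cite[\S5]{Sim90}, taken with weights zero, give a harmonic metric $|\cdot|_{\rm gr}$ on it. The grading is orthogonal for this metric, and non-zero flat sections satisfy $\log|v|_{\rm gr}=O(\log\log|z|)$ on sectors.

On the sector over $I_i$, let $g_{i,t}$ be the orthogonal sum of the norms $e^{t\Re\varphi}|\cdot|_{\rm gr}$ on the $W_{i,\varphi}$. This metric is harmonic. Uniformly in $t\geq1$, for large $|z|$ we have
\begin{equation}\label{eq-models}
\dist(g_{i,t},g_{i',t})\leq C|z|e^{-|z|^\kappa},\qquad
\dist(g_{i,t},h^\alpha_t)\leq Ct+C\log\log|z|
\end{equation}
wherever the metrics are defined. The second inequality follows from the argument of Lemma \ref{lem-overlap}.

Let $p_i$ be the logarithm of the Hilbert--Schmidt norm of $\mathrm{id}:(\bigwedge^kW,g_{i,t})\to(\bigwedge^kW,h_t)$. It is subharmonic by (H1). By \eqref{eq-models} there is $R_0$, independent of $t$, such that $|p_i-p_{i'}|\leq1/|z|$ for $|z|\geq R_0$. Choose smooth functions $\chi_i:I_i\to[-2,0]$, equal to $-2$ near the endpoints, whose zero sets cover the circle. For a large constant $c$ the functions $(\chi_i(\arg z)+c)/|z|$ are subharmonic, because their Laplacians are $(\chi_i''+\chi_i+c)/|z|^3$. Set
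\begin{equation}
p(z)=\max_{i:\ \arg z\in I_i}\Bigl(p_i(z)+\frac{\chi_i(\arg z)+c}{|z|}\Bigr)\qquad(|z|\geq R_0).
\end{equation}
Near the boundary rays of its sector, the $i$-th term is smaller than another one. So $p$ is subharmonic.

For fixed $t$, the last assertion of Theorem \ref{thm-Moc} and \eqref{eq-models} show that $p-\delta\log|z|\to-\infty$ for every $\delta>0$. The maximum principle gives
\begin{equation}
p\leq\max_{|z|=R_0}p\leq\max_{B(R_0)}s_{k,t}+Ct.
\end{equation}
Together with \eqref{eq-models}, this proves \eqref{eq-line} for $|z|\geq R_0$. For $|z|\leq R_0$ it follows from \eqref{eq-psi}.
\end{proof}

For each $N$, the lines on which \eqref{eq-line} holds for all $\alpha,k,t$ form a closed subset of $\PP^{n-1}$. By Baire's theorem one of these subsets has an interior point. We fix this $N$ and set $m_{k,t}=\max_{B(N)}s_{k,t}$. In suitable unitary coordinates $(x_1,x')$ we obtain a cone $\Gamma=\{c|x'|\leq|x_1|\}$, with $c\geq1$, such that
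\begin{equation}\label{eq-cone}
\psi^\alpha_{k,t}\leq m_{k,t}+NtL\qquad\text{on }U_\alpha\cap\Gamma.
\end{equation}
By the maximum principle on the discs $|x_1|\leq cR$, every plurisubharmonic function $\Psi$ on $\CC^n$ satisfies
\begin{equation}\label{eq-hull}
\sup_{B(R)}\Psi\leq\sup_{\Gamma\cap B(2cR)}\Psi.
\end{equation}

\begin{lemma}\label{lem-global}
We have $\psi^\alpha_{k,t}\leq m_{k,t}+CtL^2$ on all of $U_\alpha$.
\end{lemma}

\begin{proof}
The components $D_i$ of $D$ generate the Picard group of $X$. The pull-back of the hyperplane at infinity is nef and has support $D$. Hence there is an ample divisor $\sum a_iD_i$ with all $a_i\geq1$. Let $l_i$ be minus the logarithm of the squared norm of the canonical section of $\SO(D_i)$. We choose the metrics so that $l_i\geq1$ and so that, for $l=\sum a_il_i$, the form $dd^cl$ extends to a K\"ahler form $\omega_X$ on $X$.

We have $dd^cl_i^2\geq2dl_i\wedge d^cl_i-Cl\omega_X$ and $dd^cl^2\geq2l\omega_X$. So for a large $C$ the function $\rho=\sum l_i^2+Cl^2$ satisfies
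\begin{equation}
0\leq\rho\leq C'L^2,\qquad dd^c\rho\geq\omega_X+\sum_idl_i\wedge d^cl_i.
\end{equation}
In local coordinates with $D=\{z_1\cdots z_s=0\}$, the last form is comparable to the Euclidean form in $\log z_1,\dots,\log z_s,z_{s+1},\dots,z_n$. Hence a multiple of it dominates $\pm dd^c\chi$ for any given smooth function $\chi$ on $\widetilde X$.

Choose smooth functions $\chi_\alpha:\widetilde X\to[0,1]$ with compact support in $\Omega_\alpha$ such that the sets $\{\chi_\alpha=1\}$ cover $\widetilde X$. Put
\begin{equation}
\Psi=\max_{\alpha:\ x\in U_\alpha}\bigl(\psi^\alpha_{k,t}+C_2t\chi_\alpha\bigr)+C_3t\rho.
\end{equation}
If $C_2$ is large, then by \eqref{eq-psi} the $\alpha$-th term does not attain the maximum near $\partial U_\alpha$. If $C_3$ is then large, $\Psi$ is plurisubharmonic on $\CC^n$. On $\Gamma$ we have $\Psi\leq m_{k,t}+CtL^2$ by \eqref{eq-cone}. By \eqref{eq-hull} such a bound holds everywhere, and $\psi^\alpha_{k,t}\leq\Psi$.
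\end{proof}

It remains to bound $m_{1,t}$. As in the method of Uhlenbeck and Yau \cite{UY86}, a failure of the bound will produce a subobject.

\begin{lemma}\label{lem-m}
We have $m_{1,t}\leq Ct$.
\end{lemma}

\begin{proof}
Suppose that $m=m_{1,t}$ satisfies $m/t\to\infty$ along a sequence of values of $t$. All limits below are taken along this sequence. By Lemma \ref{lem-global} and \eqref{eq-psi}, the plurisubharmonic functions
\begin{equation}
f_{k,t}=(s_{k,t}-m_{k,t})/t
\end{equation}
are locally uniformly bounded above. Their maxima on $B(N)$ are zero, so they are bounded in $L^1_{\rm loc}$.

On any compact set we eventually have $\lambda_{1,t}\leq2m$, and hence $|\lambda_{i,t}|\leq Cm$ by \eqref{eq-norm}. By (H3), $|\Phi(h_t)|=O(m)$ on compact sets. So the functions $\lambda_{i,t}/m$ are locally equi-Lipschitz. Since $(s_{k,t}-m_{k,t})/m\to0$ in $L^1_{\rm loc}$, we may assume that $\lambda_{i,t}/m$ converges locally uniformly to a constant $c_i$. We have $c_1=1$ and $\sum c_i=0$. Thus $r\geq2$ and $c_k>c_{k+1}$ for some $k$.

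Let $\Pi_t(x)$ be the $h_*$-orthogonal projection onto the span of the first $k$ eigenvectors of $h_t(x)$. In an $h_*$-orthonormal eigenbasis at $x$, the bound on $\Phi$ reads $|dH_{ij}|=O(m\,e^{\lambda_i+\lambda_j})$. For $i\leq k<j$ it follows that
\begin{equation}
|(d\Pi_t)_{ij}|=\frac{|dH_{ij}|}{e^{2\lambda_i}-e^{2\lambda_j}}=O\bigl(m\,e^{-(\lambda_i-\lambda_j)}\bigr)\longrightarrow0,
\end{equation}
and the diagonal blocks of $d\Pi_t$ vanish. After passing to a subsequence, $\Pi_t$ therefore converges locally uniformly to a constant projection $\Pi$ of rank $k$.

Let $\pi\in\bigwedge^kW^*$ be a decomposable covector with kernel $\ker\Pi$. If $\pi(v^\alpha_J)\neq0$, then the component of $v^\alpha_J$ along the top eigenvector of $h_t(x)$ on $\bigwedge^kW$ stays away from zero. So on any compact set we eventually have $s_{k,t}\leq\log|v^\alpha_J|_{h_t}+C$, with $C$ independent of the compact set. On the other hand, regard $\pi$ as a flat section of $\bigwedge^kV^\vee$. By \eqref{eq-Y},
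\begin{equation}
\log\|\pi(x)\|\leq\max\{-\Re\varphi^\alpha_J(x)\mid\pi(v^\alpha_J)\neq0\}+CL(x)\qquad(x\in U_\alpha).
\end{equation}
Combining these inequalities with \eqref{eq-cone}, we find that $f_{k,t}+\log\|\pi\|\leq CL$ eventually holds on any compact subset of $\Gamma$. By \eqref{eq-hull}, for each $R\geq N+1$ there is then a value of $t$ for which
\begin{equation}
f_{k,t}+\log\|\pi\|\leq C\log R\qquad\text{on }B(R),
\end{equation}
with $C$ independent of $R$.

The mean of $f_{k,t}$ over $\partial B(R)$ is at least its mean over $B(N)$, which is bounded below. Hence the mean of $\log\|\pi\|$ over $\partial B(R)$ is $O(\log R)$. As $\pi(x)$ never vanishes, this mean is, up to an additive constant, the Nevanlinna characteristic of the map $x\mapsto[\pi(x)]$ to projective space. A holomorphic map with characteristic $O(\log R)$ is rational (see \cite{GK73}). So the flat subbundle of rank $r-k$ spanned by $\ker\Pi$ is algebraic. This contradicts the simplicity of $V$.
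\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unif}]
By Lemmas \ref{lem-global} and \ref{lem-m}, the logarithms of the singular values of $\mathrm{id}:(W,h^\alpha_t)\to(W,h_t)$ are at most $CtL^2$. By \eqref{eq-phi} and \eqref{eq-norm} their sum is at least $-CtL$. Hence all of them are $O(tL^2)$.
\end{proof}

\section{Morse type inequalities on the spectral variety}\label{sec-Morse}

We now let $t\to\infty$. By Theorem \ref{thm-unif} and \eqref{eq-phi} we have $\dist(h_t(x),h_*)\leq Ct\br x^2$. Applying (H3) on balls of radius $\br x$, we get
\begin{equation}\label{eq-grad}
|\Phi(h_t)|\leq Ct\br x.
\end{equation}
Let $\theta_t$ be the field $\theta$ attached to $h_t$. By (H2) and Liouville's theorem, the coefficient of $T^{r-j}$ in $\det(T-t^{-1}\theta_t(\zeta))$ is a polynomial of degree at most $j$ in $x$, and its coefficients are bounded in $t$. From now on $t$ runs through a sequence tending to infinity along which these polynomials converge. The limit has the form
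\begin{equation}\label{eq-char}
\prod_{j=1}^r\bigl(T-\zeta\cdot\xi_j(x)\bigr),\qquad|\xi_j(x)|\leq C\br x,
\end{equation}
where the unordered tuple $\xi(x)=\{\xi_1(x),\dots,\xi_r(x)\}$ in $\CC^n$ depends continuously on $x$. The joint eigenvalues of $t^{-1}\theta_t(x)$ differ from $\xi(x)$ by $o(1)\br x$, uniformly in $x$.

Keeping only the part of degree $j$ in $x$ of the coefficient of $T^{r-j}$, we define a tuple $\xi^0(x)$ in the same way. The distance between $\xi(x)/|x|$ and $\xi^0(x/|x|)$ tends to zero as $|x|\to\infty$.

The graph $\Lambda\subset\CC^{2n}$ of $\xi$ is algebraic: a point $(x,\xi)$ lies on it if and only if \eqref{eq-char} vanishes at $T=\zeta\cdot\xi$ for all $\zeta$. Its projection to $\CC^n$ is finite and open, so $\Lambda$ has pure dimension $n$. Let $\Lambda_i$ be its irreducible components, and let $n_i$ be their generic multiplicities in \eqref{eq-char}. By the bound in \eqref{eq-char}, the projective closure of $\Lambda$ does not meet the center of the projection $(x,\xi)\mapsto x$. Hence $\deg\Lambda_i$ is the number of sheets of $\Lambda_i$, and
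\begin{equation}\label{eq-deg}
\sum_in_i\deg\Lambda_i=r.
\end{equation}

\begin{definition}\label{def-symbol}
Let $\Xi$ be a continuous map from $\RR^n$ to unordered $r$-tuples in $\RR^n$, of size $O(\br x)$. A sequence $g_t$ of smooth families of metrics on $W$ over $\RR^n$ has \emph{symbol} $\Xi$ if every sequence $(t,x_t)$ with $t\to\infty$ has a subsequence with the following properties. The tuples $\Xi(x_t)/\br{x_t}$ converge to some $\{a_1,\dots,a_r\}$, and in suitable bases of $W$, depending on $t$,
\begin{equation}
g_t\Bigl(x_t+\frac{z}{t\br{x_t}}\Bigr)\longrightarrow\diag\bigl(e^{2a_1\cdot z},\dots,e^{2a_r\cdot z}\bigr)\qquad\text{in }C^1_{\rm loc}(\RR^n_z).
\end{equation}
\end{definition}

For a real symmetric matrix $Q$ and $y,q\in\RR^n$ we set
\begin{equation}\label{eq-g}
\begin{split}
g_t(x)&=e^{-t(Qx\cdot x+2q\cdot x)}\,h_t(x+\sqrt{-1}y),\\
\Xi(x)&=\Re\xi(x+\sqrt{-1}y)-Qx-q\qquad(x\in\RR^n).
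\end{split}
\end{equation}

\begin{lemma}\label{lem-symbol}
The sequence $g_t$ in \eqref{eq-g} has symbol $\Xi$.
\end{lemma}

\begin{proof}
Consider $z\mapsto h_t(x_t+\sqrt{-1}y+z/(t\br{x_t}))$ for $z\in\CC^n$, written in a basis orthonormal at $z=0$. By \eqref{eq-grad} and (H3), a subsequence converges in $C^\infty_{\rm loc}$ to a pluriharmonic family $H$ on $\CC^n$ with bounded $\Phi$ and $H(0)=1$.

A bounded subharmonic function on $\CC$ is constant. So by (H4) the map $H$ is geodesic on all real lines, and the commuting matrices $\theta(\zeta)$ at the origin are normal. It follows that $H(z)=\exp(\theta(z)+\theta(z)^*)$, which is $\diag(e^{2\Re(b_j\cdot z)})$ in an orthonormal basis. Here the $b_j$ are the joint eigenvalues of $\theta$, that is, the limit of $\xi(x_t+\sqrt{-1}y)/\br{x_t}$. We restrict to real $z$. The scalar factor in \eqref{eq-g} subtracts $\lim(Qx_t+q)/\br{x_t}$ from each $\Re b_j$.
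\end{proof}

We say that $\Xi$ is \emph{non-degenerate} if the following two conditions hold.
\begin{enumerate}
\item[(N1)] For some $c>0$ and all large $|x|$, every element of $\Xi(x)$ has norm at least $c\br x$.
\item[(N2)] We have $0\in\Xi(x)$ only at finitely many points $x_\nu$. Near each of them, $\Xi$ consists of pairwise nowhere equal smooth vector fields with constant multiplicities. The one which vanishes at $x_\nu$ has invertible differential there.
\end{enumerate}
In this case we denote by $\mu(\Xi)$ the sum over $\nu$ of the multiplicities of the vanishing vector fields.

\begin{lemma}\label{lem-count}
For almost every $Q$, and then for almost every $(y,q)$, the map $\Xi$ in \eqref{eq-g} is non-degenerate and $\mu(\Xi)\leq r^2$.
\end{lemma}

\begin{proof}
For a fixed $x$ in the real unit sphere, the condition $Qx\in\Re\xi^0(x)$ has codimension $n$ in $Q$. The sphere has dimension $n-1$ and all the sets involved are semialgebraic. So for almost every $Q$ the condition holds for no $x$, and (N1) follows by compactness.

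Choose a closed semialgebraic set $Z\subset\CC^n$ of real dimension less than $2n$ with the following properties. Outside $Z$, the map $\Lambda\to\CC^n$ is an unramified covering, and locally any two branches have real parts which are either everywhere or nowhere equal. Consider
\begin{equation}
G:\Lambda\to\RR^{2n},\qquad G(x,\xi)=(\Im x,\ \Re(\xi-Qx)).
\end{equation}
Almost every $(y,q)$ lies outside $G(\Lambda|_Z)$ and is a regular value of $G$. Then $G^{-1}(y,q)$ is finite and (N2) holds. Moreover $\mu(\Xi)=\sum_in_i\,\#(\Lambda_i\cap\Sigma)$, where
\begin{equation}
\Sigma=\{(x,\xi)\in\CC^{2n}\mid\Im x=y,\ \Re(\xi-Qx)=q\}.
\end{equation}

The set $\Sigma$ is the fixed locus of an anti-holomorphic affine involution $\iota$ of $\CC^{2n}$. At a point of $\Lambda_i\cap\Sigma$, the intersection of the tangent spaces of $\Lambda_i$ and $\iota(\Lambda_i)$ is an $\iota$-stable complex subspace. It has no non-zero real vector, because $\Lambda_i$ is transverse to $\Sigma$. So it is zero, and the point is isolated in $\Lambda_i\cap\iota(\Lambda_i)$. By B\'ezout's inequality \cite[\S12.3]{Ful98} there are at most $(\deg\Lambda_i)^2$ such points. By \eqref{eq-deg} we obtain $\mu(\Xi)\leq\sum n_i(\deg\Lambda_i)^2\leq r^2$.
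\end{proof}

A family of metrics on $W$ and the Euclidean metric define an $L^2$-norm on $W$-valued forms on $\RR^n$. Since $\RR^n$ is complete, $d+d^*$ is essentially self-adjoint on compactly supported forms. We call the spectral subspace of its square for the interval $[0,1]$ the \emph{small subspace}.

\begin{proposition}\label{prop-Witten}
Let $g_t$ have a non-degenerate symbol $\Xi$. Then there exist metrics $\tilde g_t$ with $\sup_x\dist(g_t,\tilde g_t)=o(t)$ whose small subspace has dimension at most $\mu(\Xi)$ for large $t$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem-app} near each $x_\nu$. The resulting $\tilde g_t$ still has symbol $\Xi$. On a fixed ball about $x_\nu$ it is $\diag(e^{2tu_1},\dots,e^{2tu_r})$ in a constant basis of $W$, with $\Xi=\{\nabla u_1,\dots,\nabla u_r\}$. Let $\Dir_t=d+d^*$ for this metric. For real functions with $\sum\chi_i^2=1$ we have the localization formula
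\begin{equation}\label{eq-IMS}
\|\Dir_tf\|^2=\sum_i\|\Dir_t(\chi_if)\|^2-\sum_i\bigl\||d\chi_i|f\bigr\|^2.
\end{equation}

On the ball about $x_\nu$, the operator $\Dir_t^2$ is the direct sum of the Witten Laplacians of the functions $-u_j$. On a small ball, the Dirichlet Witten Laplacian of a function with one non-degenerate critical point has all eigenvalues but one, counted over all degrees, at least $ct$. If there is no critical point, this holds for all eigenvalues (\cite{Wit82,HS85}, \cite[Chapter 11]{CFKS87}). So $\|\Dir_tf\|^2\geq ct\|f\|^2$ for forms supported in the union of these balls and satisfying $\mu(\Xi)$ linear conditions.

Outside smaller concentric balls, all elements of $\Xi(x)$ have norm at least $c_1\br x$ for some $c_1>0$. For the scalar metric $e^{2a\cdot z}$, the operator $(d+d^*)^2$ is unitarily equivalent to $-\sum\partial_i^2+|a|^2$. A $C^1$-small change of the metric changes $d+d^*$, in an orthonormal frame, by a small term of order zero. Fix $T>0$. By Definition \ref{def-symbol}, for large $t$ and all such $x$ we therefore have
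\begin{equation}
\|\Dir_tf\|^2\geq\tfrac12c_1^2t^2\br x^2\|f\|^2
\end{equation}
if $f$ is supported within distance $T/(t\br x)$ of $x$. There is a partition $\sum\chi_i^2=1$ at this scale with $\sum|d\chi_i|^2\leq Ct^2\br x^2/T^2$. For $T$ large, \eqref{eq-IMS} gives $\|\Dir_tf\|^2\geq c_2t^2\|f\|^2$ for all compactly supported $f$ vanishing on the smaller balls.

Finally we combine the two estimates by \eqref{eq-IMS}, using a partition independent of $t$. We get $\|\Dir_tf\|^2\geq(ct-C)\|f\|^2$ on a subspace of codimension at most $\mu(\Xi)$ of the compactly supported forms. The min-max principle completes the proof.
\end{proof}

\section{Quadratic bounds for tempered solution complexes}\label{sec-main}

In this section we prove the results of the introduction. We begin with connections.

\begin{theorem}\label{thm-conn}
Let $V$ be a connection of rank $r$ and order at most two. Then $\sum_k\dim H^k(V;\Sch')\leq r^2$.
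\end{theorem}

\begin{proof}
By the long exact cohomology sequence we may assume that $V$ is simple. Choose integers $0\leq p_k\leq\dim H^k(V;\Sch')$. We must show that $\sum p_k\leq r^2$. We apply Lemma \ref{lem-forms} in each degree, with common values of $a$ and $\varepsilon$. Let $R$ be large. In this proof the constants $C$ are also independent of $R$.

Choose $Q$ as in Lemma \ref{lem-count} with $R^{-2}\leq Q\leq2R^{-2}$. Then choose $(y,q)$ as in that lemma and so small that, on $B_\RR(R^3+1)$,
\begin{equation}
|q\cdot x|\leq1,\qquad\dist\bigl(h_t(x+\sqrt{-1}y),h_t(x)\bigr)\leq t\quad\text{for all }t.
\end{equation}
This is possible by \eqref{eq-grad}. By Lemmas \ref{lem-symbol} and \ref{lem-count} and Proposition \ref{prop-Witten}, we get metrics $\tilde g_t$ whose small subspace has dimension at most $r^2$ for large $t$. By Theorem \ref{thm-unif}, for large $t$ they satisfy
\begin{equation}\label{eq-final}
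\dist\bigl(\tilde g_t,\ e^{-tQx\cdot x}h^\alpha_t\bigr)\leq Ct\log^2R\qquad\text{on }U_\alpha\cap B_\RR(R^3+1).
\end{equation}
It suffices to show that, for large $t$, the small subspace has dimension at least $p_k$ in degree $k$.

Suppose that this fails for arbitrarily large $t$. Let $\chi$ be a smooth function supported in $B_\RR(R^3+1)$ and equal to one on $B_\RR(R^3)$. For each such $t$ there is a unit vector $(c_i)\in\CC^{p_k}$ such that $f=\chi\sum c_i\omega_i$ is orthogonal to the small subspace. Put $\eta=\sum\overline{c_i}\,\eta_i$, so that $\int f\wedge\eta=1$.

Let $u=\Dir_t^{-2}f$, $\beta=d^*u$ and $\gamma=d^*du$. Then $f=d\beta+\gamma$. As $d$ commutes with $\Dir_t^2$, the spectral theorem gives $\|\beta\|\leq\|f\|$ and $\|\gamma\|\leq\|df\|$. Integrating by parts, we obtain
\begin{equation}\label{eq-pair}
1\leq\|f\|\,\|d\eta\|+\|df\|\,\|\eta\|,
\end{equation}
where $\eta$ and $d\eta$ are measured in the dual metric.

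We estimate the four norms by \eqref{eq-final}. By Lemma \ref{lem-forms} and \eqref{eq-F}, the values of $f$ and $df$ involve only those $v^\alpha_j$ with $\Re\varphi^\alpha_j<a+C_0$. The values of $d\eta$ involve only the dual basis vectors with $\Re\varphi^\alpha_j\geq R^\varepsilon$. Moreover $Qx\cdot x\geq R^4$ on the support of $df$, and $Qx\cdot x\leq8$ on the support of $\eta$. Using \eqref{eq-phi} for $\eta$ itself, we get
\begin{equation}
\begin{aligned}
\|f\|&\leq C_R\,e^{Ct\log^2R},&\quad\|d\eta\|&\leq C_R\,e^{t(C\log^2R-R^\varepsilon)},\\
\|df\|&\leq C_R\,e^{t(C\log^2R-R^4/2)},&\|\eta\|&\leq C_R\,e^{CtR^2},
\end{aligned}
\end{equation}
with $C_R$ independent of $t$. If $R$ was chosen large enough, the right hand side of \eqref{eq-pair} tends to zero as $t\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The first inequality follows from Lemma \ref{lem-Bern} and Theorem \ref{thm-conn}. The de Rham complex of $V\otimes\Sch$ is a complex of nuclear Fr\'echet spaces. Its dual is the de Rham complex of $V^\vee\otimes\Sch'$, to which Theorem \ref{thm-conn} also applies. The cohomology of the latter is thus finite-dimensional, so the differentials have closed range. Hence $H^k(V;\Sch)$ is dual to $H^{n-k}(V^\vee;\Sch')$, which gives the second inequality.
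\end{proof}

\begin{remark}
By the same duality, $\Ext^n_A(M,\Sch')$ is dual to a space of flat sections of $V^\vee$. So the linear bound \eqref{eq-agm} also holds for $k=n$, and the range of $k$ in Theorem \ref{thm-sharp} cannot be enlarged.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor-main}]
In (i) the symbols form a regular sequence. Hence the Koszul complex of right multiplication by the $P_i$ on $A$ is a free resolution of $M=A/\sum AP_i$. This module is holonomic with $e(M)=d_1\cdots d_n$, and Theorem \ref{thm-main} applies.

For (ii) it suffices to bound $e(\mathcal M_\lambda)$, as in \cite[\S3]{AGM16}. We may assume that $T$ is integral. For a good filtration, $\operatorname{gr}\mathcal M$ is free over a dense open subset of $T$ by generic freeness. On this subset the Hilbert function of $\mathcal M_\lambda$ is constant. We conclude by Noetherian induction.
\end{proof}

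The following example proves Theorem \ref{thm-sharp}. It is based on the configuration of lines which Wilmshurst \cite{Wil98} used to construct harmonic polynomials with many zeros.

\begin{example}
(i) Let $n=2$. Choose real numbers $\vartheta_1,\vartheta_2$ such that none of $\vartheta_1$, $\vartheta_2$, $\vartheta_1-\vartheta_2$ lies in $\frac\pi d\mathbb Z$. Define a finite map $\gamma=(\gamma_1,\gamma_2):\CC\to\CC^2$ by
\begin{equation}
\gamma_1(z)=\bigl(e^{-\sqrt{-1}\vartheta_1}z\bigr)^d,\qquad
\gamma_2(z)=\bigl(e^{-\sqrt{-1}\vartheta_2}(z-1)\bigr)^d.
\end{equation}
The function $\gamma_1$ is real on $d$ lines through $0$, and $\gamma_2$ is real on $d$ lines through $1$. No two of these lines are parallel, and none contains both $0$ and $1$. Hence $Z=\gamma^{-1}(\RR^2)$ consists of $d^2$ points.

Let $M$ be the $\mathcal D$-module direct image of $\SO_\CC$ by $\gamma$. It is regular holonomic, also at infinity, and its solution complex is $\gamma_*\CC[-1]$. For regular holonomic modules the tempered and the ordinary solution complexes agree \cite{Kas84,KS01}. Therefore
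\begin{equation}
\Ext^k_A(M,\Sch')\simeq H^{k+2}_{\RR^2}(\CC^2;\gamma_*\CC[-1])\simeq H^{k+1}_Z(\CC;\CC).
\end{equation}
This has dimension $d^2$ for $k=1$ and vanishes otherwise.

To bound $e(M)$, write $M$ as the cokernel of $\partial_z-\gamma_1's_1-\gamma_2's_2$ on $\CC[z,s_1,s_2]$. Here $\partial_i$ acts by $s_i$, and $x_i$ acts by $\gamma_i(z)-\partial/\partial s_i$. Give $z$ weight one and the $s_i$ weight $d$. Let $M_j$ be the image of the polynomials of weight at most $dj$. This filtration is compatible with that of $A$. The operator above raises the top weight by exactly $2d-1$. Each of the $2d-1$ weights $dj,dj-1,\dots,dj-2d+2$ is taken by $j^2/2+O(j)$ monomials. Hence $\dim M_j\leq(2d-1)j^2/2+O(j)$, and so $e(M)\leq2d-1$.

\medskip
\noindent(ii) On $\Sch'(\RR^{m+1})$, the operator $\partial_{m+1}$ is surjective with kernel $\Sch'(\RR^m)$. The operator $\partial_{m+1}-x_{m+1}$ is injective with cokernel $\Sch'(\RR^m)$. Each of them defines a module of multiplicity one in the last variable. The external product with the first module leaves the groups $\Ext$ unchanged, and the product with the second raises their degree by one. Take the product of the module in (i) with $n-k-1$ copies of the first and $k-1$ copies of the second. It has multiplicity at most $2d-1$, and its group $\Ext^k$ into $\Sch'(\RR^n)$ has dimension $d^2$.
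\end{example}

\appendix
\section{A local normal form for the proof of Proposition \ref{prop-Witten}}

The errors allowed in Definition \ref{def-symbol} are too large for the harmonic oscillator approximation at a zero of $\Xi$. We remove them by changing the metric. The splitting below is a form of the local WKB approximation (cf. \cite{KNPS15,Moc16}).

\begin{lemma}\label{lem-app}
Let $g_t$ have symbol $\Xi$. Assume that near $x_0$ the tuple $\Xi$ consists of pairwise nowhere equal smooth vector fields $a_1,\dots,a_s$ with constant multiplicities. Then $a_i=\nabla u_i$ near $x_0$. Moreover, $g_t$ can be changed in an arbitrarily small neighborhood of $x_0$ to a sequence $\tilde g_t$ with the following properties.
\begin{enumerate}
\item[\rm (i)] $\tilde g_t$ has symbol $\Xi$, and $\sup_x\dist(g_t,\tilde g_t)=o(t)$.
\item[\rm (ii)] On a fixed ball about $x_0$ and for large $t$, we have $\tilde g_t=\bigoplus_ie^{2tu_i}k_{i,t}$. Here the decomposition $W=\bigoplus_iW_{i,t}$ and the metrics $k_{i,t}$ do not depend on $x$, and $\dim W_{i,t}$ is the multiplicity of $a_i$.
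\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0=0$. Choose a unit vector $\zeta$ for which the numbers $a_i(0)\cdot\zeta$ are distinct, and number them increasingly. There are a ball $O$ about $0$ and $c>0$ such that $(a_{i+1}(x)-a_i(x))\cdot\zeta'\geq c$ for $x\in O$ and all unit vectors $\zeta'$ near $\zeta$. Let $E_i(x)$ be the sum of the eigenspaces of $t^{-1}\Phi(g_t)(\zeta)$ at $x$ for the eigenvalues near $a_i(x)\cdot\zeta$. The decomposition $W=\bigoplus E_i(x)$ is orthogonal for $g_t(x)$.

Definition \ref{def-symbol} gives the following three statements, uniformly for $x,x'\in O$ with $|x-x'|\leq2/t$, with errors measured by $g_t(x)$. The operator $t^{-1}\Phi(g_t)$ at $x$ is $\bigoplus a_i(x)+o(1)$. The spaces $E_i(x')$ are $o(1)$-close to the $E_i(x)$. Finally, up to $o(1)$, the metric $g_t(x')$ is obtained from $g_t(x)$ by multiplying it by $e^{2ta_i(x)\cdot(x'-x)}$ on $E_i(x)$.

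Write $E_{\geq i}=\bigoplus_{j\geq i}E_j$, and similarly $E_{<i}$ and $E_{\leq i}$. Suppose that a subspace of $W$ is the graph of a map $E_{\geq i}(x)\to E_{<i}(x)$ of norm $\sigma\leq1$. Let $x'=x+T\zeta'/t$ with $1\leq T\leq2$ and $\zeta'$ near $\zeta$. Then at $x'$ the same subspace is the graph of a map of norm at most $e^{-c}\sigma+o(1)$.

Fix a small $\delta>0$ and put $W_{\geq i}=E_{\geq i}(-\delta\zeta)$. Every point $x$ of a smaller ball $O'$ about $0$ is reached from $-\delta\zeta$ by such steps. Hence $W_{\geq i}$ is $o(1)$-close to $E_{\geq i}(x)$, uniformly on $O'$. In the same way, $W_{\leq i}=E_{\leq i}(\delta\zeta)$ is $o(1)$-close to $E_{\leq i}(x)$. So
\begin{equation}
W_{i,t}=W_{\geq i}\cap W_{\leq i}
\end{equation}
is $o(1)$-close to $E_i(x)$ for all $x\in O'$. We conclude that $W=\bigoplus W_{i,t}$ and that $g=g_t$ has the following property, uniformly on $O'$:
\begin{equation}\label{eq-star}
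\text{the $W_{i,t}$ are orthogonal up to $o(1)$, and }\ \Phi(g)=t\bigoplus_ia_i+o(t).
\end{equation}
In particular $a_i$ is the uniform limit of the gradients of $t^{-1}\log|v_t|_{g_t}$, for non-zero $v_t\in W_{i,t}$. So $a_i=\nabla u_i$ on $O'$. Conversely, by integrating $dH=2H\Phi$ we see that every sequence of metrics satisfying \eqref{eq-star} has symbol $\Xi$ over $O'$.

Let $g^{(i)}_t$ be the restriction of $g_t$ to $W_{i,t}$, and let $g'_t$ be the orthogonal sum of the $g^{(i)}_t$. By \eqref{eq-star} we have $\Phi(g^{(i)}_t)=t\,du_i+o(t)$, as well as $g_t'-g_t=o(1)$ and $d(g'_t-g_t)=o(t)$ with respect to $g_t$. So we can interpolate linearly between $g_t$ and $g_t'$ by a fixed cut-off function without losing \eqref{eq-star}. We may therefore assume that $g_t=g_t'$ on a ball $O''\subset O'$ about $0$.

Choose a smooth map $\varrho:O''\to O''$ which is the identity near the boundary and is zero near $0$. On $O''$ we set
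\begin{equation}
\tilde g_t(x)=\bigoplus_ie^{2t(u_i(x)-u_i(\varrho(x)))}\,g^{(i)}_t(\varrho(x)).
\end{equation}
On the $i$-th summand we have $\Phi=t\,du_i+\varrho^*(\Phi(g^{(i)}_t)-t\,du_i)=t\,du_i+o(t)$. Hence $\tilde g_t$ satisfies \eqref{eq-star}. Since $e^{-2tu_i}g_t^{(i)}$ is $o(t)$-Lipschitz, we also have $\dist(g_t,\tilde g_t)=o(t)$. Property (ii) holds where $\varrho=0$.
\end{proof}

\end{document}
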